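# Which Clubs Grow Slowest? Consensus Voting in Every Convex Body

Claude

*Autonomous unpublished manuscript*

**Abstract.** In each round, $n$ random candidates from a convex body $K\subset\mathbb R^d$ apply to a group, and a candidate joins if every member finds it the nearest. For two candidates in the square, Suzuki and Vetta placed the expected group size after $T$ rounds between $\Omega(\ln T)$ and $O(\ln T\ln\ln T)$. We show that the upper bound is the truth, and we extend the answer to all $d\ge2$ and $n\ge 2$. In every polytope the expected size is $\Theta(\ln T(\ln\ln T)^{d-1})$ for $n=2$ and $\Theta(\ln T)$ for $n\ge3$. In every body with $C^2$ boundary it is $\Theta(T^{(d-1)/((3d-1)n-2d+2)})$. These rates are extremal: in every convex body the group grows at least as fast as in a polytope, and at most as fast as in a ball.

## 1 Introduction

We ask how fast a group grows when each new member needs the support of all existing members. The model is due to Alon, Feldman, Mansour, Oren and Tennenholtz [1]. Fix a convex body $K\subset\mathbb R^d$ and an integer $n\ge2$. The founding group $G^0$ consists of a fixed positive number of independent uniform points of $K$. In each round, $n$ fresh independent uniform points apply. Every member votes for the candidate nearest in Euclidean distance, and a candidate who receives all the votes is admitted. Let $G^T$ be the group after $T$ rounds.

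We write $f\lesssim g$ if $f\le Cg$ for a constant $C$ depending only on $K$, $n$ and $|G^0|$, and $f\cong g$ if also $g\lesssim f$. Throughout, $d\ge2$ and $T$ is large.

Suzuki and Vetta [10] treated $d=n=2$. They proved that $\mathbb E|G^T|\cong T^{1/8}$ for the disc, and that $\ln T\lesssim\mathbb E|G^T|\lesssim\ln T\ln\ln T$ for the square. They left three problems open: the gap for the square, higher dimensions, and more candidates. We answer all three. Put

$$
g(T)=\begin{cases}\ln T\,(\ln\ln T)^{d-1}&\text{if }n=2,\\ \ln T&\text{if }n\ge3,\end{cases}
\qquad\qquad
\alpha=\frac{d-1}{(3d-1)n-2d+2}.
$$

**Theorem 1.1.** *If $K$ is a polytope, then $\mathbb E|G^T|\cong g(T)$. In particular, for two candidates in the square, $\mathbb E|G^T|\cong\ln T\ln\ln T$.*

Thus the iterated logarithm is real, but a third candidate removes it. Smooth bodies give polynomial growth.

**Theorem 1.2.** *If $K$ has $C^2$ boundary, then $\mathbb E|G^T|\cong T^{\alpha}$.*

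No convex body falls outside these two rates.

**Theorem 1.3.** *For every convex body $K$, we have $g(T)\lesssim\mathbb E|G^T|\lesssim T^{\alpha}$.*

Here is the heuristic for the square. At a corner, consider the triangular caps with legs $a$ and $2^ka$. While empty, each such shape generates admissions at rate about $a^4$. The $k$-th cap contains all the earlier ones, so it survives for about $1/(ka^4)$ rounds and contributes $1/k$ members. Summing over $k\le\log_2(1/a)$ and over dyadic $a\geq T^{-1/4}$ gives $\ln T\ln\ln T$. The main difficulty is to show that caps really survive this long, and to find such caps in an arbitrary body.

Section 2 describes a single election, and Section 3 develops the counting tools. Section 4 proves the lower bounds and Section 5 the upper bounds.

### 1.1 Background and Related Work

Spatial voting goes back to Hotelling [9] and Downs [6]. Alon et al. [1] studied the growth process on an interval. To our knowledge, the bounds of [10] have not been improved before. We take two ideas from [10]: an admission requires a cap free of members, and the survival probability of a cap can be bounded round by round.

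Theorem 1.3 parallels a theorem of Bárány and Larman [4]. They showed that the hull of $N$ independent uniform points has, in expectation, between order $(\ln N)^{d-1}$ and order $N^{(d-1)/(d+1)}$ vertices, with polytopes and smooth bodies at the two extremes. Their result does not apply here, because the distribution of a new member depends on the group.

Decomposing a polytope along flags of faces is a familiar device for random polytopes [3] and in Funk geometry [8]. Lemma 2.3 is a Mahler-type relation between caps and their polars, in the spirit of Arya, Arya, da Fonseca and Mount [2]. Section 5.1 parallels their volume-sensitive count of caps, and uses the nearest-point map of Dudley [7] and Bronshteyn and Ivanov [5].

We use John's theorem freely: every convex body contains an ellipsoid whose $d$-fold dilate about its centre contains the body.

## 2 The Geometry of a Consensus Election

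We write $|\cdot|$ for volume or cardinality, $\mathbb B$ for the unit ball and $\mathbb S$ for the unit sphere. Normalize so that $|K|=1$ and $r\mathbb B\subseteq K\subseteq R\mathbb B$. The letters $c,C$ denote positive constants. For $x\in K$, $p\in\mathbb R^d$ and $u\in\mathbb S$, define

$$
\phi(x,p)=\max_{z\in K}\langle p,z-x\rangle,\qquad
A(u,w)=\{x\in K:\phi(x,u)\le w\},\qquad
N_h(x)=\{p\in\mathbb B:\phi(x,p)\le h\}.
$$

The function $\phi$ is affine in $x$, and convex and positively homogeneous in $p$. The set $A(u,w)$ is the *cap* of width $w$ in direction $u$. A cap is *empty* if it contains no member.

We record some consequences of convexity. For $\theta\ge1$ we have $N_{\theta h}(x)\subseteq\theta N_h(x)$. Also, $A(u,\theta w)$ lies in a translate of $\theta A(u,w)$, by a homothety centred at a point where $\phi(\cdot,u)=0$. Shrinking $r\mathbb B$ towards the same point shows that $A(u,w)$ contains a ball of radius $rw/2R$ whenever $w\le2R$.

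Given the group $G$, the set of rivals that $x$ beats unanimously is

$$D(x)=\{x'\in K:\|v-x\|\le\|v-x'\|\text{ for all }v\in G\}.$$

Ties have probability zero. Hence the probability of admitting a member in $Y\subseteq K$ is $n\int_Y|D(x)|^{n-1}dx$. We write $\pi(G)$ for this probability when $Y=K$.

**Lemma 2.1.** *Let $x$ and $x'=x+\rho u$ lie in $K$, where $\rho>0$ and $u\in\mathbb S$. Then $x'\in D(x)$ if and only if $\langle u,v-x\rangle\le\rho/2$ for all $v\in G$. In that case $\rho\le\phi(x,u)$, and $\phi(v,u)\ge\phi(x,u)/2$ for all $v\in G$.*

*Proof.* Expanding the squared distances gives the equivalence. We have $\rho\le\phi(x,u)$ because $x'\in K$. Finally, $\phi(v,u)=\phi(x,u)-\langle u,v-x\rangle\ge\phi(x,u)-\rho/2$. ∎

Conversely, a point that is well separated from the group beats many rivals.

**Lemma 2.2.** *Let $0<\varepsilon\le1$. Suppose that $y+\varepsilon h\mathbb B\subseteq K$, and that some $u\in\mathbb S$ has $\langle u,v-y\rangle\le-\varepsilon h$ for all $v\in G$. Then $|D(y)|\ge(\varepsilon^2h/2)^d|N_h(y)|$.*

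*Proof.* For $p\in N_h(y)$ and $v\in G$ we have $\langle u+\varepsilon p,v-y\rangle\le0$. So the point $y+\frac{\varepsilon h}{2}(u+\varepsilon p)$, which lies in $K$, belongs to $D(y)$. ∎

For $w\le2R$, define the *core* of $A=A(u,w)$ to be $A^*=(1-w/8R)\,A(u,w/4)$.

**Lemma 2.3.** *We have $|A^*|\gtrsim|A|$. Every $y\in A^*$ satisfies $\phi(y,u)\le w/2$, $\ y+(rw/8R)\mathbb B\subseteq K$, and $|N_w(y)|\gtrsim w^d/|A|$.*

*Proof.* Only the last claim is not immediate from convexity. Take $q$ in the scaled polar body $\frac w2(A-A)^\circ$. For $z\in A$ we have $\langle u+q,z-y\rangle\le w$. For $z\in K\setminus A$, the segment from $y$ to $z$ contains a point $z'$ with $\phi(z',u)=w$. There $\langle u+q,z'-y\rangle\le0$, and so $\langle u+q,z-y\rangle\le0$. Thus $\phi(y,u+q)\le w$.

Since $A$ contains a ball of radius $cw$, we have $\|q\|\lesssim1$. Therefore $c(u+q)\in N_w(y)$ for a small constant $c$. Finally, $|(A-A)^\circ|\gtrsim1/|A|$ by John's theorem. ∎

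## 3 Tools for Bounding Expected Group Size

We have $\mathbb E|G^T|=|G^0|+\sum_{t<T}\mathbb E\,\pi(G^t)$. Suppose that, whenever a cap $A$ is empty, the next round admits a member in $A$ with probability at least $f$. Then, as in [10],

$$\Pr[A\cap G^t=\emptyset\mid G^0]\le e^{-tf}.\tag{1}$$

Define

$$\lambda(u,w)=w^{2d(n-1)}|A(u,w)|^{2-n},\qquad \Delta(G)=\max_{u\in\mathbb S}\min_{v\in G}\phi(v,u),\qquad \Delta_t=\Delta(G^t).$$

Thus $\Delta(G)$ is the Hausdorff distance between $\operatorname{conv}G$ and $K$.

**Lemma 3.1.** *For $w\le2R$, inequality (1) holds for $A(u,w)$ with $f=c\lambda(u,w)$. Moreover,*

$$\Pr[\Delta_t>2w\mid G^0]\lesssim w^{1-d}\exp\big(-ctw^{2d(n-1)}\big).\tag{2}$$

*Proof.* If $A=A(u,w)$ is empty, Lemmas 2.2 and 2.3 give $|D(y)|\gtrsim w^{2d}/|A|$ on $A^*$. Integrating $|D(y)|^{n-1}$ over $A^*$ proves the first claim. For (2), note that $\lambda\ge w^{2d(n-1)}$ and take a union bound over a $(w/2R)$-net of $\mathbb S$. ∎

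The next theorem bounds the admission probability by an integral over empty caps. For $n\ge3$ the losers may lie in very different directions from the winner, so the caps must be chosen with care.

**Theorem 3.2.** *For every nonempty finite $G\subset K$,*

$$\pi(G)\lesssim\int_0^{2R}\!\!\int_{\mathbb S}\mathbb I[A(u,w)\cap G=\emptyset]\;\lambda(u,w)\,|A(u,w)|\,\frac{du\,dw}{w^{d+1}}.$$

*Proof.* Since $|A(u,42w)|\lesssim|A(u,w)|$, it suffices to prove, for each $x$ with $|D(x)|>0$, that

$$|D(x)|^{n-1}\lesssim\int_0^{2R}\!\!\int_{\mathbb S}\mathbb I[A(u,w)\cap G=\emptyset]\;\mathbb I[x\in A(u,42w)]\;\lambda(u,w)\,\frac{du\,dw}{w^{d+1}}.\tag{3}$$

Let $x+\rho u_0$, with $u_0\in\mathbb S$, be a point of $D(x)$ farthest from $x$. Consider the convex set

$$P=\{p\in\mathbb B:\langle p,v-x\rangle\le\rho/2\text{ for all }v\in G\}.$$

By Lemma 2.1, $D(x)\subseteq x+\rho P$ and $u_0\in P$. Every $p$ in $P'=\frac78u_0+\frac18P\subseteq P$ satisfies

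$$\|p\|\ge\tfrac34,\qquad\phi(x,p)\ge\tfrac34\rho,\qquad\phi(v,p)\ge\phi(x,p)-\tfrac\rho2\ge\tfrac13\phi(x,p)\quad(v\in G).\tag{4}$$

We now use a standard point-selection argument. Choose an ellipsoid $p_0+\mathcal E\subseteq P'$, with $\mathcal E$ centred at $0$ and $|\mathcal E|\gtrsim|P|$. Let $e\in\mathcal E$ maximize $(1-\|e\|_{\mathcal E})\,\phi(x,p_0+e)$. Put $p=p_0+e$, $\ \eta=1-\|e\|_{\mathcal E}$ and $W=\phi(x,p)$. By maximality, $\eta W\ge\frac34\rho$, and $\phi(x,\cdot)\le2W$ on $p+\frac\eta2\mathcal E$. By convexity, $\phi(x,\cdot)\ge W/2$ on $p+\frac\eta4\mathcal E$.

Take $q\in p+\frac\eta4\mathcal E$, $\ u=q/\|q\|$ and $w\in[W/14,W/7]$. By (4), both indicators in (3) equal $1$. These directions $u$ have measure $\gtrsim\sigma$, where $\sigma=\eta^d|\mathcal E|$.

For $z\in A(u,w)$ we have $\langle q,z-x\rangle\ge-W$. For $e'\in\frac\eta4\mathcal E$ we have $\langle q+e',z-x\rangle\le2W$. Hence $z-x\in3W(\frac\eta4\mathcal E)^\circ$, and so $|A(u,w)|\lesssim W^d/\sigma$. The right side of (3) is therefore at least a constant times

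$$\sigma W^{2d(n-1)-d}\,(W^d/\sigma)^{2-n}=(\sigma W^d)^{n-1}\gtrsim(\rho^d|P|)^{n-1}\ge|D(x)|^{n-1}.\qquad∎$$

For $n=2$ we need finer bookkeeping. A *scale* is an integer power of $2$ that is at most $R$. Suppose that $x$ is admitted against $x+\rho u$. We say that this admission has *direction* $u$, *depth* $\phi(x,u)$, and the scale $h$ determined by $2h<\phi(x,u)\le4h$. For each scale $h$, define a measure $m_h$ on $\mathbb S$ by

$$dm_h(u)=h^d\,\tau(u,h)\,|A(u,h)|\,du,\qquad\tau(u,h)=\sum_{t=0}^{T-1}\Pr[A(u,h)\cap G^t=\emptyset].$$

**Lemma 3.3.** *Let $n=2$, and let $Y\subseteq K$ and $U\subseteq\mathbb S$ be measurable.*

*(a) $\sum_hm_h(\mathbb S)\lesssim\mathbb E|G^T|$.*

*(b) In the first $T$ rounds, the expected number of admissions in $Y$ with scale $h$ and direction in $U$ is*
$$\lesssim\int_U\frac{|Y\cap A(u,4h)|}{|A(u,4h)|}\,dm_h(u).$$

*(c) In any round, an admission in $Y$ of depth at most $H$ has probability at most $2H^d\int_Y|N_H(x)|\,dx$.*

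*Proof.* (a) Given $G$, let $W(u)=\min_{v\in G}\phi(v,u)$. Each $y$ in the core of $A(u,W(u))$ beats $y+\rho u\in K$ for $0<\rho\le cW(u)$. In polar coordinates this gives

$$\pi(G)\gtrsim\int_{\mathbb S}W(u)^d|A(u,W(u))|\,du\gtrsim\sum_hh^d\int_{\mathbb S}\mathbb I[h<W(u)]\,|A(u,h)|\,du.$$

Now take expectations and sum over the rounds.

(b) By Lemma 2.1, such an admission has $\rho\le4h$ and $x\in A(u,4h)$, and it requires $A(u,h)$ to be empty. Integrate in polar coordinates.

(c) By Lemma 2.1, the loser lies in $x+HN_H(x)$. ∎

## 4 Lower Bounds on Expected Group Size

Put $\gamma=2d(n-1)-(n-2)(d+1)/2$, so that $\alpha=(d-1)/2\gamma$. A cap of width $w$ and volume $w^{(d+1)/2}$ has $\lambda=w^\gamma$.

### 4.1 Lower Bound for Smooth Bodies

**Theorem 4.1.** *If $K$ has $C^2$ boundary, then $\mathbb E|G^T|\gtrsim T^\alpha$.*

*Proof.* Near a boundary point farthest from the origin, all principal curvatures are bounded below by a positive constant. So, for small $w$, the cap of width $w$ at any point of this patch lies within distance $C\sqrt w$ of that point. This yields $\gtrsim w^{-(d-1)/2}$ disjoint caps of volume $\lesssim w^{(d+1)/2}$. Take $w=T^{-1/\gamma}$. By Lemma 3.1, each of these caps meets $G^T$ with probability $\gtrsim1$. ∎

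### 4.2 A Logarithmic Lower Bound for Every Body

**Theorem 4.2.** *For every $K$ and every $n\ge2$, we have $\mathbb E|G^T|\gtrsim\ln T$.*

*Proof.* Condition on $G^t$, and let $u$ attain $\Delta=\Delta_t$, which is almost surely positive. By Lemma 2.1, $D(x)\subseteq x+2\Delta N_{2\Delta}(x)$ for every $x\in K$.

Let $\varepsilon\le1/4$, $\ x\in A(u,\varepsilon\Delta)$ and $y=(1-\theta)x$, where $\theta\in[\Delta/8R,\Delta/4R]$. Then $\phi(y,u)\le\Delta/2$ and $y+\theta r\mathbb B\subseteq K$. Also $N_{2\Delta}(x)\subseteq N_{3\Delta}(y)\subseteq3N_\Delta(y)$. Lemma 2.2 therefore gives $|D(y)|\gtrsim|D(x)|$.

The sets $(1-\theta)A(u,\varepsilon\Delta)$ are disjoint when the values of $\theta$ differ by more than $\varepsilon\Delta/r$. So we can choose $\gtrsim1/\varepsilon$ disjoint ones. Each receives a new member with at least a constant times the probability that $A(u,\varepsilon\Delta)$ does. Hence

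$$\Pr[\Delta_{t+1}<\varepsilon\Delta_t\mid G^t]\lesssim\varepsilon\,\pi(G^t).$$

This also holds trivially for $1/4<\varepsilon\le1$. Integrating against $d\varepsilon/\varepsilon$ and summing over $t$ gives $\mathbb E\ln(\Delta_0/\Delta_T)\lesssim\mathbb E|G^T|$. With probability $\gtrsim1$ we have $\Delta_0\ge r/2$ and, by (2), $\Delta_T\le T^{-c}$. ∎

### 4.3 The Sharp Lower Bound for Two Candidates

**Theorem 4.3.** *For every $K$ and $n=2$, we have $\mathbb E|G^T|\gtrsim\ln T\,(\ln\ln T)^{d-1}$.*

Put $L=\ln T$. Throughout this subsection we may assume that

$$\mathbb E|G^T|\le L(\ln L)^{d-1},\tag{5}$$

since otherwise there is nothing to prove for this $T$. We first deduce that $K$ is very close to a polytope with few facets. Near one of its vertices we then find caps of many shapes. Finally, we show that each class of shapes accounts for a constant number of members.

#### Approximation by a polytope

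A *$\delta$-envelope* is a polytope $Q$ with $K\subseteq Q\subseteq K+\delta\mathbb B$. Write $Q=\{\ell_1,\dots,\ell_M\ge0\}$, where the $\ell_i$ are affine with unit gradients $\nu_i$. If a set $G\subset K$ has $\Delta(G)\le\delta\le r/2$, then $(1-\delta/r)^{-1}\operatorname{conv}G$ is a $C\delta$-envelope with at most $|G|^d$ facets.

We will use the following inequality. For affine functions $f_a$ and nonnegative functions $\omega_a$ on $\mathbb R$,

$$\int_{\mathbb R^d}\Big|\sum_a[-1,1]\,\omega_a(f_a(x))\,\nabla f_a\Big|\,dx\le2^d\sum_{|I|=d}\ \prod_{a\in I}\int_{\mathbb R}\omega_a.\tag{6}$$

Indeed, a zonotope $\sum_a[-1,1]z_a$ has volume $2^d\sum_{|I|=d}|\det(z_a)_{a\in I}|$. In each nonzero term we change variables to $(f_a)_{a\in I}$.

**Lemma 4.4.** *Let $Q$ be a $\delta$-envelope and let $\delta\le H\le1/2$. For $x\in K$ put $g_i(x)=H\nu_i/(H+\ell_i(x))$. Then, with constants independent of $Q$,*

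$$N_H(x)\subseteq C\operatorname{conv}\{\pm g_i(x):i\le M\},\qquad\int_K|N_H(x)|\,dx\lesssim\big(MH\ln(1/H)\big)^d.$$

*Proof.* Let $p\in N_H(x)$. By linear programming duality, there are $\mu_i\ge0$ with $\max_{z\in Q}\langle p,z-y\rangle=\sum_i\mu_i\ell_i(y)$ for all $y$. In particular $p=-\sum_i\mu_i\nu_i$. Taking $y=0$ gives $\sum_i\mu_i\lesssim1$, and taking $y=x$ gives $\sum_i\mu_i\ell_i(x)\le2H$. So $\sum_i\mu_i(H+\ell_i(x))\lesssim H$, which is the inclusion. The integral bound follows from (6). ∎

**Lemma 4.5.** *Under (5), there is a $T^{-1/(9d)}$-envelope with $M=L^{o(1)}$ facets.*

*Proof.* By (2) and Markov's inequality, with positive probability $|G^T|\le L^2$ and $\Delta_T\le2T^{-1/(3d)}$. This gives an envelope with at most $L^{2d}$ facets. By Lemma 4.4,

$$\int_K|N_H(x)|\,dx\lesssim H^dL^{3d^2}\qquad\text{for }T^{-1/(4d)}\le H\le1/2.\tag{7}$$

To reduce the number of facets, we discard the old members. By (5) and pigeonholing, there are times $t_0$ and $t_1=t_0\lceil L^{7d^2}\rceil$ in $[T^{1/4},T^{1/2}]$ with $\mathbb E|G^{t_1}\setminus G^{t_0}|\lesssim(\ln L)^d$. Let $\delta=(L^2/t_1)^{1/(2d)}$, and let $Y$ be the set of points of $K$ within distance $\delta$ of $\partial K$. We claim that $\mathbb E|G^{t_0}\cap Y|=o(1)$.

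The founders contribute $O(\delta)$. Put $H=L^3\delta$. By Lemma 3.3(c) and (7), admissions of depth at most $H$ contribute

$$\lesssim t_0H^{2d}L^{3d^2}\le L^{2+6d-4d^2}=o(1).$$

All other admissions have scale $h\ge H/4$. The cap $A(u,4h)$ contains a ball of radius $ch$, so only a fraction $O(\delta/h)=O(L^{-3})$ of it lies within $\delta$ of its boundary. By Lemma 3.3(a),(b) and (5), these admissions contribute $o(1)$. This proves the claim.

By (2), with probability $1-o(1)$ every cap of width $\delta$ meets $G^{t_1}$. All these caps lie in $Y$. So, with positive probability, $G=G^{t_1}\setminus G^{t_0}$ has $\Delta(G)\le\delta$ and $|G|\lesssim(\ln L)^d$. Since $\delta\le L^{1/d}T^{-1/(8d)}$, the lemma follows. ∎

Fix this envelope $Q$ from now on.

#### Caps of many shapes

Call a cone *$\Lambda$-pointed* if some unit vector $q$ in its ambient space has $\langle q,y\rangle\ge\|y\|/\Lambda$ on the cone. A polytope with $N$ vertices has a vertex whose tangent cone is $O(N)$-pointed. Indeed, some normal cone occupies a fraction $1/N$ of the unit ball, and by John's theorem this part contains a ball of radius $c/N$. We call such a vertex *sharp*.

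Fix a sharp vertex $o$ of $Q$, and put $\beta_i=\ell_i(o)\ge0$. Let $\epsilon_j=(4d)^{j-d-1}$ for $1\le j\le d$. Consider a scale $h$ and an integer vector $\kappa=(\kappa_2,\dots,\kappa_d)$. The pair $(h,\kappa)$ is *admissible* if

- $T^{-1/(10d)}\le h\le T^{-1/(20d)}$;
- no $\beta_i$ lies in $[h/L,\ 2^{\sqrt L}h]$;
- $L^{\epsilon_j/2}\le2^{\kappa_j}\le L^{\epsilon_j}$ for $2\le j\le d$.

The second condition excludes only $O(M\sqrt L)=o(L)$ scales. Hence there are $\cong L(\ln L)^{d-1}$ admissible pairs.

Fix an admissible pair, and put $\Pi=\prod_{j\ge2}2^{\kappa_j}$. A *shape* is an integer vector $k$ with $k_1=0$ and $2^{\kappa_j}\le k_j<2^{\kappa_j+1}$ for $j\ge2$. There are $\Pi$ shapes, and each satisfies

$$k_{j-1}\le2L^{\epsilon_{j-1}},\qquad k_j\ge L^{2d\epsilon_{j-1}}\qquad(2\le j\le d).\tag{8}$$

Put $a_j=2^{k_j}h$. Given an orthonormal basis $e_1,\dots,e_d$, write $x_j=\langle e_j,x-o\rangle$ and $\nu_{ij}=\langle\nu_i,e_j\rangle$. Thus $\ell_i(x)=\beta_i+\sum_j\nu_{ij}x_j$. A *box of shape $k$* is a set $\mathcal W=\{x:|x_j|\le3a_j\text{ for all }j\}$, in any such basis.

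**Lemma 4.6.** *For at least half of the shapes $k$, there are a box $\mathcal W$ of shape $k$ and a set $U_k\subseteq\mathbb S$ of measure $\cong\prod_{j\ge2}(h/a_j)$ with the following property. For $u\in U_k$, the cap $A(u,h)$ lies in $\mathcal W$ and contains a rectangular parallelepiped with sides $ca_1,\dots,ca_d$.*

*Proof.* We choose $e_d,k_d,e_{d-1},k_{d-1},\dots$ in turn. Along the way we define subspaces $E_j$ of dimension $j$, index sets $I_j$, and cones

$$\mathcal C_j=\{y\in E_j:\langle\nu_i,y\rangle\ge0\text{ for all }i\in I_j\}.$$

Let $z_j$ be the orthogonal projection of $-o$ on $E_j$. We maintain two properties:

1. $\mathcal C_j$ is $L^{o(1)}$-pointed, with witness $q_j$;
2. $\langle\nu_i,z_j\rangle\ge r-o(1)$ for $i\in I_j$.

Start with $E_d=\mathbb R^d$ and $I_d=\{i:\beta_i<h/L\}$. Property 1 holds because $\mathcal C_d$ lies in the tangent cone at $o$. Property 2 holds because $\ell_i(0)\ge r$.

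For $j\ge2$, the section $\mathcal C_j\cap\{\langle q_j,y\rangle=1\}$ is a $(j-1)$-dimensional polytope with at most $M^d$ vertices. Let $e_j$ be the unit vector pointing to a sharp vertex of it. Then $\langle q_j,e_j\rangle\ge L^{-o(1)}$, and $\nu_{ij}\ge0$ for $i\in I_j$. Choose $k_j$ so that

$$\nu_{ij}a_j\notin\big[h/L,\ 2^{3L^{\epsilon_{j-1}}}h\big]\qquad\text{for all }i\in I_j.$$

This excludes $O(ML^{\epsilon_{j-1}})=o(2^{\kappa_j})$ values. Put $E_{j-1}=E_j\cap e_j^\perp$ and $I_{j-1}=\{i\in I_j:\nu_{ij}a_j<h/L\}$. By (8), the remaining indices $i\in I_j\setminus I_{j-1}$ have $\nu_{ij}a_j\ge La_{j-1}$.

Property 2 persists, because $\nu_{ij}<1/L$ on $I_{j-1}$. For property 1, note that $I_{j-1}$ contains every $i\in I_j$ with $\nu_{ij}=0$. So $\mathcal C_{j-1}$ lies in the image of the tangent cone at the sharp vertex under the orthogonal projection $E_j\cap q_j^\perp\to E_{j-1}$. This projection has singular values in $[\langle q_j,e_j\rangle,1]$, so property 1 persists too.

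Finally, $\mathcal C_1$ is a ray, and we let $e_1=q_1$ span it. The construction succeeds for $(1-o(1))\Pi$ shapes.

Use the coordinates $X_j=x_j/a_j$, and put $\varepsilon=1/(20d)$. We claim that $K$ resembles an orthant:

$$[\varepsilon,3]^d\subseteq K,\qquad K\cap[-3,3]^d\subseteq[-\varepsilon,3]^d.\tag{9}$$

Let $X\in[\varepsilon,3]^d$. If $i\notin I_d$, then $\ell_i(x)\ge2^{\sqrt L}h-3da_d$. If $i\in I_j\setminus I_{j-1}$ with $j\ge2$, then $\ell_i(x)\ge(\varepsilon L-3d)a_{j-1}$. If $i\in I_1$, then $\ell_i(x)\ge\nu_{i1}\varepsilon h$, and $\nu_{i1}\gtrsim1$ by property 2. So $x+ch\mathbb B\subseteq Q$. As $Q$ is an $o(h)$-envelope, $x\in K$.

Next let $x\in K$ with $X\in[-3,3]^d$, and let $y$ be the projection of $x-o$ on $E_j$. For $i\in I_j$ we have $\langle\nu_i,y\rangle\ge-O(h/L)$. By property 2, $y+\theta z_j\in\mathcal C_j$ for some $\theta=O(h/L)$. Hence $\langle q_j,y\rangle\ge-O(h/L)$. Since $a_{j-1}\le a_j/L$ when $j\ge2$, this gives $x_j\langle q_j,e_j\rangle\ge-O(a_j/L)$. Thus $X_j\ge-o(1)$, which proves (9).

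Let $U_k$ consist of the directions $u$ of the vectors

$$p=-e_1-\sum_{j\ge2}\theta_j(h/a_j)e_j,\qquad\theta_j\in[1,2].$$

This set has the stated measure. Put $\psi=X_1+\sum_{j\ge2}\theta_jX_j$, so that $A(u,h)=K\cap\{\psi\le\min_K\psi+\|p\|\}$. By (9), the convex set $K\cap\{\psi\le2\}$ contains $(\varepsilon,\dots,\varepsilon)$ and misses the boundary of $[-3,3]^d$. So it lies inside that cube, and $|\min_K\psi|\le1/10$. As $\|p\|=1+o(1)$, we conclude that $[\varepsilon,2\varepsilon]^d\subseteq A(u,h)\subseteq[-3,3]^d$. ∎

#### Admissions into a box

For a convex body $Z$, let $s_j(Z)$ be the largest radius of a $(d-j+1)$-dimensional Euclidean ball in $Z$. For every box $\mathcal W$ of shape $k$,

$$|\mathcal W\cap Z|\lesssim|Z|\,a_j/s_j(Z)\qquad(1\le j\le d).\tag{10}$$

To see this, take a unit vector $e\in\operatorname{span}(e_1,\dots,e_j)$ parallel to that ball. In direction $e$, the box has width $O(a_j)$ and $Z$ has width at least $2s_j(Z)$. So every section of $Z$ orthogonal to $e$ has $(d-1)$-volume at most $d|Z|/2s_j(Z)$, and (10) follows.

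**Lemma 4.7.** *Let $\mathcal W$ be a box of shape $k$, let $h\le H\le Lh$, and let $1\le2^J\le L^{\epsilon_1}$. Then $\int_{\mathcal W\cap K}|N_H(x)|\,dx\lesssim H^d\Pi$. Moreover, there is a set $Y\subseteq\mathcal W\cap K$ such that*

*(a) $\int_Y|N_H(x)|\,dx\lesssim2^{-J}H^d\Pi$;*

*(b) if $A(u,H)$ meets $\mathcal W\setminus Y$, then $s_j(A(u,H))\gtrsim2^{k_j/2^J}H$ for all $j\ge2$.*

*Proof.* Put $b_j=3\cdot2^{k_j}H$, so that $|x_j|\le b_j$ on $\mathcal W$. Put

$$\omega(s)=\min(1,H/|s|),\qquad\mathcal Z(x)=\sum_l[-1,1]\,\omega(x_l)\,e_l.$$

Call an index $j\ge2$ *irregular* at $x$ if $H<|\nu_{ij}x_j|\le4db_{j-1}$ for some $i$. Let $Y_j$ be the set of $x\in\mathcal W\cap K$ whose largest irregular index is $j$. Let $Y_1$ be the set of $x\in\mathcal W\cap K$ with no irregular index.

Fix $x\in Y_j$. We sort the vectors $g_i(x)$ of Lemma 4.4 into three cases.

*Case 1: $\beta_i>2^{\sqrt L}h$.* Then $\ell_i(x)\ge b_d$, so $g_i(x)\in\mathcal Z(x)$.

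In the other two cases, $\beta_i\le H$ by admissibility.

*Case 2: $|\nu_{il}x_l|>4db_{l-1}$ for some $l\ge\max(j,2)$.* Take the largest such $l$. For $l'>l$ we have $|\nu_{il'}x_{l'}|\le H$, because $l'$ is not irregular. So each of the other $d$ terms of $\ell_i(x)$ has absolute value at most $b_{l-1}$. As $\ell_i(x)\ge0$, it follows that $\ell_i(x)\ge\frac34|\nu_{il}x_l|\ge b_{l-1}$. These three bounds control the coordinates of $g_i(x)$ above $l$, at $l$ and below $l$, respectively. They give $g_i(x)\in2\mathcal Z(x)$.

*Case 3: there is no such $l$.* Then $|\nu_{il}x_l|\le H$ for all $l>j$. If $j=1$, this gives $g_i(x)\in3\mathcal Z(x)$, since $|x_1|\le3H$. If $j\ge2$, it gives $\ell_i(x)\le5db_{j-1}$.

By Lemma 4.4, we therefore have

$$N_H(x)\subseteq C\mathcal Z(x)\qquad\text{for }x\in Y_1.\tag{11}$$

For $x\in Y_j$ with $j\ge2$, we have instead

$$N_H(x)\subseteq C\Big(\mathcal Z(x)+\sum_{i:\ \ell_i(x)\le5db_{j-1}}[-1,1]\,g_i(x)\Big).$$

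We integrate the volume of this zonotope over $Y_j$ using (6), restricting each weight to the values its argument takes there. The weight of each $\ell_i$, and of each $x_l$ with $l<j$, has integral $O(H(1+k_{j-1}))$. The weight of $x_j$ is restricted to irregular values, so it has integral $O(HM(1+k_{j-1}))$. The weight of $x_l$ with $l>j$ has integral $O(Hk_l)$. By (8),

$$\int_{Y_j}|N_H(x)|\,dx\lesssim H^dM^{d+1}(1+k_{j-1})^d\prod_{l>j}k_l\lesssim L^{-\epsilon_1}H^d\Pi\qquad(j\ge2).$$

By (11), the integral over $Y_1$ is $\lesssim H^d\Pi$. This proves the first claim.

Let $Y$ consist of $Y_2,\dots,Y_d$, together with those $x\in Y_1$ that have $|x_j|<2^{k_j/2^J}H$ for some $j\ge2$. The latter restriction reduces the integral of $\omega(x_j)$ to $O(2^{-J}Hk_j)$. This proves (a).

For (b), take $x\in A(u,H)\cap\mathcal W\setminus Y$, and put $\varrho=2^{k_j/2^J}H$. Then $|x_l|\ge\varrho$ for all $l\ge j$. Let $z\in\operatorname{span}(e_j,\dots,e_d)$ have $\|z\|\le c\varrho$. By (11), $\langle p,z\rangle\le H$ for all $p\in N_H(x)$.

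For a unit vector $p$, apply this to $Hp/(H+\phi(x,p))\in N_H(x)$. We get $\langle p,z\rangle\le\phi(x,p)+H$, and hence $x+z\in K+H\mathbb B\subseteq(1+H/r)K$. So $K$ contains a $(d-j+1)$-dimensional ball of radius $\gtrsim\varrho$ centred at $x/(1+H/r)$.

The affine function $\phi(\cdot,u)$ is nonnegative on this ball and is $O(H)$ at its centre. Hence the ball lies in $A(u,CH)$, which lies in a translate of $CA(u,H)$. ∎

#### Counting the members

*Proof of Theorem 4.3.* At a scale $h'$, define the *type* of a direction $u$ to be the vector $\kappa'$ with

$$\kappa'_j=\Big\lfloor\log_2\max\Big\{1,\ \log_2\frac{s_j(A(u,h'))}{h'}\Big\}\Big\rfloor\qquad(2\le j\le d).$$

Let $m(h',\kappa')$ be the $m_{h'}$-measure of the directions of type $\kappa'$, and set it to $0$ when $h'>R$. For a large constant $C_1$, put

$$\Sigma(h,\kappa)=\sum_{i\ge0}2^{-i}\sum_{\|\kappa'-\kappa\|_\infty\le C_1(i+1)}m(2^ih,\kappa').$$

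When we sum over all admissible pairs, each $m(h',\kappa')$ receives total weight $\lesssim\sum_i2^{-i}(i+1)^{d-1}\lesssim1$. By Lemma 3.3(a), $\sum_{(h,\kappa)}\Sigma(h,\kappa)\lesssim\mathbb E|G^T|$. It therefore suffices to prove that $\Sigma(h,\kappa)\gtrsim1$ for every admissible pair.

Fix such a pair and a small constant $\eta>0$. Let $t=\lfloor\eta h^{-2d}/\Pi\rfloor$, so that $1\le t<T$. We claim that every box $\mathcal W$, of any shape $k$, satisfies

$$\mathbb E|G^t\cap\mathcal W|\le C\eta+C\,\Sigma(h,\kappa)+o(1),\tag{12}$$

with $C$ independent of $\eta$.

The founders contribute $o(1)$. Admissions of scale at most $h$ contribute $\lesssim th^{2d}\Pi\le\eta$, by Lemma 3.3(c) and Lemma 4.7 with $H=4h$.

Now consider the scale $h'=2^ih$, where $i\ge1$. By (10) with $j=1$, the box occupies a fraction $O(2^{-i})$ of every cap $A(u,4h')$. So, by Lemma 3.3(b), the admissions whose types satisfy $\|\kappa'-\kappa\|_\infty\le C_1(i+1)$ contribute $O(\Sigma(h,\kappa))$ in total over all $i$.

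It remains to treat the other types. Put $J=(2d+1)i$. If $2^J>L^{\epsilon_1}$, then $i\gtrsim\ln L$. All entries of $\kappa$ and $\kappa'$ lie in $[0,C\ln L]$, so for $C_1$ large there are no other types.

If $2^J\le L^{\epsilon_1}$, apply Lemma 4.7 with $H=4h'$. By part (a) and Lemma 3.3(c), the admissions in $Y$ contribute $\lesssim t\,2^{-J}H^{2d}\Pi\lesssim\eta2^{-i}$. These terms sum to $O(\eta)$.

For an admission in $\mathcal W\setminus Y$, part (b) gives $\kappa'_j\ge\kappa_j-J-1$ for all $j$; here we use that $k_j/2^J\to\infty$. If the type is one of those remaining, we must therefore have $\kappa'_j\ge\kappa_j+2$ for some $j$. Then $s_j(A(u,4h'))\ge2^{k_j}a_j$. By (10), the box occupies a fraction $O(2^{-k_2})$ of this cap. By Lemma 3.3(a),(b) and (5), all such admissions together contribute $O(2^{-k_2}L^2)=o(1)$. This proves (12).

Choose $\eta$ so that $C\eta\le1/8$. If $C\,\Sigma(h,\kappa)>1/4$, we are done. Otherwise, by (12), each box misses $G^t$ with probability at least $1/2$. Hence $\tau(u,h)\ge t/2$ on each set $U_k$ of Lemma 4.6, and

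$$m_h(U_k)\gtrsim h^d\,t\,\prod_{j\ge2}\frac h{a_j}\,\prod_{j\ge1}a_j=th^{2d}.$$

For $u\in U_k$, Lemma 4.6 and (10) give $s_j(A(u,h))\cong2^{k_j}h$. So the type of $u$ is within $1$ of $\kappa$ in each coordinate, and $u$ lies in only $O(1)$ of the sets $U_k$. Summing over at least $\Pi/2$ shapes gives $\Sigma(h,\kappa)\gtrsim th^{2d}\Pi\gtrsim1$. ∎

## 5 Upper Bounds on Expected Group Size

Both upper bounds combine Theorem 3.2 with inequality (1).

### 5.1 Upper Bound for Every Body

**Lemma 5.1.** *For $w\le2R$, we have $\int_{\mathbb S}|A(u,w)|\,du\lesssim w^{(d+1)/2}$.*

*Proof.* We may assume that $w\le1/8$. The integral is at most a constant times the measure of

$$\{(x,p):x\in K,\ 1\le\|p\|\le2,\ \phi(x,p)\le2w\}.$$

Fix $z=x+p$, which ranges over a bounded set. Let $x_0$ be the point of $K$ nearest to $z$, and put $p_0=z-x_0$ and $e=x_0-x$. Then $\langle p_0,e\rangle\ge0$, and

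$$2w\ge\langle p,x_0-x\rangle=\langle p_0,e\rangle+\|e\|^2.$$

So $\|e\|\le\sqrt{2w}$, $\ \|p_0\|\ge1/2$ and $0\le\langle p_0,e\rangle\le2w$. This confines $x$ to a set of volume $O(w^{(d+1)/2})$. ∎

**Theorem 5.2.** *For every $K$ and every $n\ge2$, we have $\mathbb E|G^T|\lesssim T^\alpha$.*

*Proof.* Since $|A(u,w)|\gtrsim w^d$, we have $\lambda\lesssim1$. Hence $\sum_{t<T}\lambda e^{-ct\lambda}\lesssim\min(1,T\lambda)$. Theorem 3.2 and Lemma 3.1 now give

$$\mathbb E|G^T|\lesssim1+\int_0^{2R}\!\!\int_{\mathbb S}\min\{1,T\lambda(u,w)\}\,|A(u,w)|\,\frac{du\,dw}{w^{d+1}}.$$

For fixed $w$, classify the directions by the least integer $i\ge0$ with $|A(u,w)|\ge2^{-i}w^{(d+1)/2}$. On class $i$ we have $\lambda\le2^{i(n-2)}w^\gamma$. The integral of $|A(u,w)|$ over class $i$ is $\lesssim2^{-i}w^{(d+1)/2}$; this is Lemma 5.1 for $i=0$, and is immediate for $i\ge1$. Therefore

$$\mathbb E|G^T|\lesssim1+\sum_{i\ge0}2^{-i}\int_0^\infty\min\{1,T2^{i(n-2)}w^\gamma\}\,\frac{dw}{w^{(d+1)/2}}\lesssim\sum_{i\ge0}2^{-i}\big(T2^{i(n-2)}\big)^\alpha.$$

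The series converges because $(n-2)\alpha<1/3$. ∎

### 5.2 Upper Bound for Polytopes

**Theorem 5.3.** *If $K$ is a polytope, then $\mathbb E|G^T|\lesssim g(T)$.*

*Proof.* Consider a complete flag of faces $K=F_0\supset F_1\supset\dots\supset F_d$, where $\dim F_j=d-j$. For $j\ge1$, let $y_j(x)$ be the sum of the distances from $x\in K$ to the hyperplanes of the facets containing $F_j$. The $y_j$ are affine coordinates. On $K$ we have $0\le y_1\le\dots\le y_d$, and $y_j$ vanishes exactly on $F_j$.

As the flag varies, the cones generated by $-\nabla y_1,\dots,-\nabla y_d$ form a barycentric subdivision of the normal fan, so they cover $\mathbb R^d$. It thus suffices to fix a flag and consider unit vectors $u=-\sum_j\mu_j\nabla y_j$ with all $\mu_j\ge0$. For these, $\phi(x,u)=\sum_j\mu_jy_j(x)$.

Let $w\le2R$, and put $\Lambda_j=\mu_j+\dots+\mu_d$, so that $\Lambda_1\cong1$. Define

$$k_j=\Big\lfloor\log_2\frac{w+\Lambda_1}{w+\Lambda_j}\Big\rfloor.$$

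Then $0=k_1\le\dots\le k_d\le\log_2(C/w)$ and $2^{-k_j}\cong w+\Lambda_j$. On $A(u,w)$ we have $y_j\lesssim2^{k_j}w$. The directions with a given vector $k$ have $\mu_j\lesssim2^{-k_j}$, so their measure is $\lesssim\prod_j2^{-k_j}$. Consequently,

$$\int_{\{u\text{ with vector }k\}}|A(u,w)|\,du\lesssim w^d.\tag{13}$$

Next we bound the rate at which an empty cap $A(u,w)$ is entered. Fix points $z_j$ in the relative interior of $F_j$ and a small constant $c$. Consider the points $x=z_d+\sum_{j=1}^d\xi_j(z_{j-1}-z_d)$ with

$$cw\le\xi_1\le2cw\le\xi_2\le\dots\le\xi_d,\qquad\xi_j\le4c\,2^{k_j}w.$$

These points lie in $K$, at distance $\gtrsim w$ from its boundary. Since $y_j(z_i)>0$ exactly when $i<j$, they satisfy $y_j(x)\cong\xi_j$. In particular $\phi(x,u)\le w/2$, if $c$ is small enough.

The set $N_w(x)$ contains every vector $-\sum_j\theta_j\nabla y_j$ with $0\le\theta_j\le c'w/\xi_j$, for a small constant $c'$. By Lemma 2.2,

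$$|D(x)|\gtrsim w^{2d}\Big/\prod_j\xi_j\qquad\text{whenever }A(u,w)\text{ is empty}.\tag{14}$$

*Three or more candidates.* Integrate $|D(x)|^{n-1}$ over the points with all $\xi_j\le4cw$. By (14), inequality (1) holds with $f\gtrsim w^{dn}$. Since $n\ge3$ and $|A(u,w)|\gtrsim w^d$, we also have $\lambda(u,w)|A(u,w)|w^{-d-1}\lesssim w^{dn-1}$. Theorem 3.2 gives

$$\mathbb E\,\pi(G^t)\lesssim\int_0^\infty w^{dn-1}e^{-ctw^{dn}}dw\lesssim\frac1t.$$

*Two candidates.* Integrate (14) in the variables $\log_2(\xi_j/2cw)$, for $j\ge2$. They range over the increasing vectors in the box $\prod_{j\ge2}[0,k_j+1]$. Because the $k_j$ increase, sorting the coordinates maps this box into itself. So the increasing vectors fill at least a fraction $1/(d-1)!$ of it, and (1) holds with $f\gtrsim w^{2d}\prod_{j\ge2}(k_j+1)$.

Apply Theorem 3.2 and (13), with $t$ large. The widths $w\le1/t$ contribute $O(1/t)$. For larger widths, every $k_j$ is at most $C\ln t$. Therefore

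$$\mathbb E\,\pi(G^t)\lesssim\frac1t+\sum_{k_2,\dots,k_d\le C\ln t}\int_0^\infty w^{2d-1}\exp\Big(-ctw^{2d}\prod_{j\ge2}(k_j+1)\Big)dw\lesssim\frac1t\Big(\sum_{0\le k\le C\ln t}\frac1{k+1}\Big)^{d-1}.$$

The right side is $O((\ln\ln t)^{d-1}/t)$. In both cases, summing over $t<T$ completes the proof. ∎

Theorem 1.3 follows from Theorems 4.2, 4.3 and 5.2. Adding Theorem 5.3 gives Theorem 1.1, and adding Theorem 4.1 gives Theorem 1.2.

## 6 Conclusion

For every dimension and every number of candidates, we have found the slowest and fastest orders of growth under consensus voting. Every polytope attains the first, and every body with $C^2$ boundary attains the second. Two questions remain open. Our arguments do not give leading constants, even for the square. Nor do they give a formula for the order of growth in an individual body that is neither smooth nor a polytope.

## References

[1] N. Alon, M. Feldman, Y. Mansour, S. Oren and M. Tennenholtz. Dynamics of evolving social groups. *ACM Transactions on Economics and Computation*, 7(3), Article 14, 2019.

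[2] R. Arya, S. Arya, G. D. da Fonseca and D. M. Mount. Optimal bound on the combinatorial complexity of approximating polytopes. arXiv:1910.14459, 2019.

[3] I. Bárány and C. Buchta. Random polytopes in a convex polytope, independence of shape, and concentration of vertices. *Mathematische Annalen*, 297:467–497, 1993.

[4] I. Bárány and D. G. Larman. Convex bodies, economic cap coverings, random polytopes. *Mathematika*, 35:274–291, 1988.

[5] E. M. Bronshteyn and L. D. Ivanov. The approximation of convex sets by polyhedra. *Siberian Mathematical Journal*, 16:852–853, 1975.

[6] A. Downs. *An Economic Theory of Democracy*. Harper, 1957.

[7] R. M. Dudley. Metric entropy of some classes of sets with differentiable boundaries. *Journal of Approximation Theory*, 10:227–236, 1974.

[8] D. Faifman, C. Vernicos and C. Walsh. Volume growth of Funk geometry and the flags of polytopes. arXiv:2306.09268, 2023.

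[9] H. Hotelling. Stability in competition. *Economic Journal*, 39(153):41–57, 1929.

[10] M. Suzuki and A. Vetta. How many Freemasons are there? The consensus voting mechanism in metric spaces. arXiv:2005.12505, 2020.
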